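# Cancellation of the duality anomaly of IIB supergravity and its F-theory origin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality anomaly of type IIB supergravity is shown to cancel on every background without three-form flux, for the full duality group including reflections. Earlier work assumed that the quadratic refinement needed to define the self-dual field exists, fitted a coupling to generators of a bordism group, and left one case undecided. Here the refinement is constructed and nothing is fitted. When the dilatino is replaced by the partners of the Weierstrass coefficients $f$ and $g$, the twelve-form anomaly becomes the square of a six-form that lifts the sixth Wu class. This six-form defines the refinement, and the resulting global anomaly is proved to vanish for an arbitrary Hodge bundle. The same six-form reproduces the D3-brane tadpole $\chi/24$ of F-theory and, modulo integers, known charges of S-folds.

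## 1. Introduction

The duality group of type IIB string theory is a gauge symmetry, and it acts on chiral fields. The consistency of F-theory therefore depends on the cancellation of its anomaly.

Gaberdiel and Green [1] computed the anomaly of the composite $U(1)$ symmetry and removed its $\tau$-dependent part by a counterterm. A constant phase remained. For F-theory on $K3\times M^8$, with a nowhere vanishing chiral spinor on $M^8$, it is trivial only if $\chi(M^8)\in24\mathbb Z$. Minasian, Sasmal and Savelli [2] supplied the terms of higher order in the $U(1)$ field strength.

The most complete analysis is due to Debray, Dierigl, Heckman and Montero [3,4]. They treated the full duality group $GL^+(2,\mathbb Z)$, the $\mathrm{Pin}^+$ cover of $GL(2,\mathbb Z)$ [5,6], whose anomaly is a character of

$$\Omega_{11}^{\mathrm{Spin}\text{-}GL^+(2,\mathbb Z)}=\mathbb Z_8\oplus\mathbb Z_2^{\,9}\oplus\mathbb Z_3\oplus\mathbb Z_{27}.\tag{1.1}$$

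They found an anomaly even in the absence of seven-branes, and proposed to cancel it by a torsion coupling of the self-dual field. Three matters were left open:

- The existence of a canonical quadratic refinement was assumed.
- The coupling was fitted to generators of (1.1), with one coefficient undetermined.
- The anomaly of a non-spin generator $X_{11}$ could not be evaluated.

We will construct a refinement, including the coupling, for which the whole anomaly vanishes. The starting point is an extension of the cancellation formula of Alvarez-Gaumé and Witten [7]. Let $x$ be the first Chern form of the Hodge bundle, $T$ the twelve-dimensional tangent bundle and $\mathcal L$ the Hirzebruch twelve-form. Then

$$\Big[\hat A\,\big(e^{x/2}(\mathrm{ch}\,T-2)-e^{9x/2}-e^{13x/2}\big)\Big]_{12}-\frac{\mathcal L}{8}=-\frac{\nu^2}{8},\qquad \nu=\tfrac12\,x\,(p_1-61x^2).\tag{1.2}$$

The charges $9/2$ and $13/2$ are those of the partners of the Weierstrass coefficients, which have weights 4 and 6. With $G=(\mathrm{Spin}\times\mathrm{Pin}^+(2))/\mathbb Z_2$, we prove three statements.

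**(I)** On eleven-manifolds with $G$-structure there are exactly two natural quadratic refinements associated with $\nu$. They coincide when there are no reflections.

**(II)** With either refinement, the global anomaly of the fields in (1.2) vanishes on every closed eleven-dimensional $G$-manifold. The Hodge bundle need not be flat or torsion.

**(III)** With either refinement, the global anomaly of the ordinary IIB supergravity fields vanishes on every closed eleven-manifold with a $\mathrm{Spin}$-$GL^+(2,\mathbb Z)$ structure. This covers all of (1.1), including $X_{11}$.

As in [3], the three-form fluxes are set to zero, and the anomaly is defined by the standard expression in terms of $\eta$-invariants and a Gauss sum [8,9]. The general methods are also known. Defining a refinement by extension to a bounding manifold goes back to Witten [10], and its relation to lifts of the Wu class was developed by Hopkins and Singer [11] and by Monnier [12]. Embedding a discrete symmetry in a continuous one by adding fermions that can pair up is the idea of Ibáñez and Ross [13].

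The fields are described in section 2, and (I)–(III) are proved in section 3. In section 4 we compare $\nu$ with known D3-brane charges. Section 5 discusses the relation to the earlier counterterms.

## 2. Fields and backgrounds of type IIB supergravity

### 2.1. Symmetries and chiral fields

A $G$-manifold is an oriented Riemannian manifold with an $O(2)$ bundle $L$ with connection, together with a lift of the combined structure group to $G$. We write $\epsilon=\det L$ and $w=w_1(L)$, and let $\tilde{\mathbb Z}$, $\tilde{\mathbb R}$ be the coefficients twisted by $\epsilon$. The Euler class of $L$ is $x\in H^2(\tilde{\mathbb Z})$. The same letter denotes its curvature form and its reduction mod 2.

The lift exists when $w_2(T)=x$, and is equivalent to a spin structure on

$$V=T-L+\epsilon .\tag{2.1}$$

Hence $BG\simeq B\mathrm{Spin}\times BO(2)$. When $\epsilon$ is trivial, a $G$-structure is a spin$^c$ structure with determinant $L$.

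A *duality background* is a manifold with a $\mathrm{Spin}$-$GL^+(2,\mathbb Z)$ structure and a smooth field $\tau$. It is a $G$-manifold, on which $L$ is the Hodge bundle with the composite connection. Modular forms of weight $k$ give sections of $L^k$, and a reflection acts by $\tau\to-\bar\tau$ together with complex conjugation.

For odd $k$, let $\mathcal E_k=\mathcal E_{-k}$ be the real two-dimensional representation of $\mathrm{Pin}^+(2)$ underlying $L^{k/2}$. Spinors with values in $\mathcal E_k$ exist on any $G$-manifold. The gravitini, their ghosts and the dilatini are described by

$$\mathcal W_{\rm IIB}=(T-3)\,\mathcal E_1-\mathcal E_3 .\tag{2.2}$$

Here $T$ has rank twelve, so that $T=TY\oplus\mathbb R$ on an eleven-manifold $Y$. The self-dual field is odd under reflections, and so is twisted by $\epsilon$.

For a real bundle $\mathcal W$ of this kind, set

$$I(\mathcal W)=\tfrac12\big[\hat A\,\mathrm{ch}\,\mathcal W_{\mathbb C}\big]_{12},\qquad \xi(\mathcal W)=\tfrac14(\eta+h),\tag{2.3}$$

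where $\eta$ and $h$ are the $\eta$-invariant and the number of complex zero modes of the Dirac operator on $Y$. Let $\eta_{\rm sig}$ be the $\eta$-invariant of the signature operator twisted by $\epsilon$. Spinors in eleven and twelve dimensions are quaternionic, so the Dirac indices are even. For $Y=\partial Z$ the Atiyah–Patodi–Singer theorem [14] therefore gives

$$\xi(\mathcal W)=\int_Z I(\mathcal W)\ \ \mathrm{mod}\ 1,\qquad \eta_{\rm sig}=\int_Z\mathcal L-\mathrm{sign}(Z;\tilde{\mathbb R}).\tag{2.4}$$

All geometric data are taken to be products near a boundary.

### 2.2. Weierstrass variables

F-theory replaces $\tau$ by sections $f$ of $L^4$ and $g$ of $L^6$, modulo a common rescaling. This suggests replacing the dilatino by partners of $f$ and $g$, less one fermion for the rescaling. We define

$$\mathcal W_F=(T-2)\,\mathcal E_1-\mathcal E_9-\mathcal E_{13},\qquad \mathcal W_7=\mathcal W_{\rm IIB}-\mathcal W_F=\mathcal E_9+\mathcal E_{13}-\mathcal E_1-\mathcal E_3 .\tag{2.5}$$

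On a duality background this replacement does not change the anomaly:

$$\xi(\mathcal W_F)=\xi(\mathcal W_{\rm IIB})\quad\mathrm{mod}\ 1 .\tag{2.6}$$

To prove this, take $f=-E_4(\tau)/3$ and $g=2E_6(\tau)/27$, where $E_4$ and $E_6$ are the Eisenstein series. The discriminant $\Delta=4f^3+27g^2$ has no zeros, and so neither does $r=(|f|^2+|g|^2)^{1/2}$. The map

$$(u,v)\mapsto\frac1r\Big(\bar f u+\bar g v,\ \frac{\bar\Delta}{|\Delta|}\,(gu-fv)\Big)\tag{2.7}$$

is a unitary isomorphism from $L^{9/2}\oplus L^{13/2}$ to $L^{1/2}\oplus L^{-3/2}$. It commutes with reflections because $E_4$ and $E_6$ have real Fourier coefficients. It thus identifies $\mathcal E_9\oplus\mathcal E_{13}$ with $\mathcal E_1\oplus\mathcal E_3$.

The two connections differ, so $\xi(\mathcal W_7)=\int_Y\hat A\wedge\omega$ mod 1, where $\omega$ is their transgression form. Locally $\omega$ is an odd form pulled back from the upper half-plane, and is therefore a one-form. Since $\hat A$ has no ten-form component, (2.6) follows. The same proof applies if $L$ is given the flat connection for which $\Delta/|\Delta|$ is parallel.

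When $\Delta$ has zeros, (2.7) shows that $\mathcal W_7$ is supported on them. In complex notation,

$$\mathcal W_7=L^{1/2}\big[(L^{10}-L^{-2})-(1-L^4)(1-L^6)\big].\tag{2.8}$$

The second term is supported on the cusps $f=g=0$. The first is supported on $D=\{\Delta=0\}$, where its index density is $\hat A(D)\,e^{n/2-3x/2}$, with $n$ the Euler class of the normal bundle. Away from the cusps $g/f$ trivializes $L^2$ on $D$, and this is the density of a single D7-brane gaugino.

The counting of moduli also agrees. Over a base $B$ with $L=K_B^{-1}$, the holomorphic Euler characteristic of $L^4+L^6-1-T_B$ is 18 for $B=\mathbb{CP}^1$. It is $272-29n_T$ for a rational surface with $n_T$ tensor multiplets. These are the known numbers in eight and six dimensions.

We therefore interpret $-\mathcal W_7$ as the contribution of seven-branes without world-volume flux. This interpretation is not a microscopic derivation, and the proofs of (I)–(III) do not use it.

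## 3. The anomaly

### 3.1. Local anomaly cancellation

Through degree eight,

$$\hat A=1-\frac{p_1}{24}+\frac{7p_1^2-4p_2}{5760},\qquad \hat A\,(\mathrm{ch}\,T-3)=9+\frac{5p_1}{8}+\frac{303p_1^2-996p_2}{5760}.\tag{3.1}$$

Each $\mathcal E_k$ contributes a factor $\cosh(kx/2)$, and the terms independent of $x$ cancel by [7]. This gives the polynomial of [1,2],

$$I(\mathcal W_{\rm IIB})-\frac{\mathcal L}8=\frac{x^2(p_1^2-4p_2)}{192}+\frac{x^4p_1}{96}-\frac{x^6}{64}.\tag{3.2}$$

The sums $9^j+13^j-1-3^j$ equal $240$, $35040$ and $5357520$ for $j=2,4,6$. Hence

$$I(\mathcal W_7)=\frac{x^2(7p_1^2-4p_2)}{192}-\frac{365\,x^4p_1}{96}+\frac{7441\,x^6}{64}.\tag{3.3}$$

In the difference $p_2$ cancels, and the remainder is a square:

$$I(\mathcal W_F)-\frac{\mathcal L}8=-\frac{x^2}{32}\big(p_1^2-122\,x^2p_1+3721\,x^4\big)=-\frac{\nu^2}{8}.\tag{3.4}$$

This proves (1.2).

A self-dual field can cancel such a term only if $\nu$ is correctly quantized. Let $\lambda=\frac12p_1(V)$ be the integral class of the spin bundle (2.1). Its form is $\frac12(p_1-x^2)$ and its reduction mod 2 is $w_4(V)$. The form $\nu$ then represents the class

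$$\nu=x\lambda-30x^3\in H^6(\tilde{\mathbb Z}).\tag{3.5}$$

On a $G$-manifold $w_2=x$ and $w_3=Sq^1x=wx$. Expanding $w(V)=w(T)(1+w)/(1+w+x)$ gives $w_4(V)=w_4+w^2x$. The sixth Wu class is therefore

$$v_6=w_2w_4+w_3^2=x\,(w_4+w^2x)=\nu\quad\mathrm{mod}\ 2 .\tag{3.6}$$

It follows that, on a closed twelve-dimensional $G$-manifold,

$$\int(c^2-c\,\nu)\in2\mathbb Z\qquad\text{for all }c\in H^6(\tilde{\mathbb Z}).\tag{3.7}$$

### 3.2. The quadratic refinement

Let $\check c$ be a differential cohomology class of degree six on $Y$ with coefficients $\tilde{\mathbb Z}$. Its curvature is $c$ and its topological class is $[c]$. By a *natural refinement associated with $\nu$* we mean an isomorphism invariant $Q(Y,\check c)\in\mathbb R/\mathbb Z$ that is additive under disjoint union, vanishes for $\check c=0$, and satisfies

$$Q(\partial Z,\check c)=\frac12\int_Z(c^2-c\,\nu)\tag{3.8}$$

whenever the $G$-structure and $\check c$ extend over $Z$.

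Consider the abelian group generated by pairs $(Y,\check c)$, with disjoint union as sum and orientation reversal as inverse. By gluing and (3.7), formula (3.8) is a well-defined homomorphism on the subgroup of boundaries. It is compatible with $Q(Y,0)=0$, since a zero class on $\partial Z$ can be extended by zero. The quotient by boundaries and by the pairs $(Y,0)$ is the reduced bordism group $\tilde\Omega^G_{11}(K(\tilde{\mathbb Z},6))$. As $\mathbb R/\mathbb Z$ is divisible, refinements exist, and they form a torsor over the characters of this group.

Degree eleven lies in the stable range of $K(\mathbb Z,6)$. We may therefore replace this space, fibrewise over $BG$, by the Eilenberg–MacLane spectrum. The Thom isomorphism then gives

$$\tilde\Omega^G_{11}(K(\tilde{\mathbb Z},6))=H_5(BG;\tilde{\mathbb Z}),\tag{3.9}$$

where $(Y,\check c)$ is sent to the Poincaré dual of $[c]$.

To compute this group we use the Dold manifolds $P(m,n)=(S^m\times\mathbb{CP}^n)/\mathbb Z_2$, where $\mathbb Z_2$ acts by the antipodal map and complex conjugation. They carry the $O(2)$ bundle $L$ induced by $\mathcal O(1)$, and $P(\infty,\infty)=BO(2)$. Conjugation acts by $(-1)^k$ on the $2k$-cell of $\mathbb{CP}^n$. The cellular complex thus splits, and

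$$H_i(P(m,n);\tilde{\mathbb Z})=\bigoplus_{k=0}^nH_{i-2k}\big(\mathbb{RP}^m;\tilde{\mathbb Z}^{\otimes(k+1)}\big),\tag{3.10}$$

with the same formula in cohomology. Hence $H_1(BO(2);\tilde{\mathbb Z})=0$, and $H_5(BO(2);\tilde{\mathbb Z})=\mathbb Z_2$ is detected by $w^3x$. Through degree five the only homology of $B\mathrm{Spin}$ is $\mathbb Z$ in degrees 0 and 4, so the group (3.9) is $\mathbb Z_2$. There are exactly two refinements, and they differ by $\frac12\int_Y[c]\,w^3x$.

Both are quadratic:

$$Q(\check c+\check c')-Q(\check c)-Q(\check c')=\int_Y\check c\cup\check c' .\tag{3.11}$$

Indeed, $K(\mathbb Z,6)\wedge K(\mathbb Z,6)$ is 11-connected. The combination $(Y,\check c,\check c')-(Y,\check c,0)-(Y,0,\check c')+(Y,0,0)$ therefore bounds a $G$-manifold $Z$ carrying two classes. Applying (3.8) to their sum and to each class separately shows that the left side of (3.11) is $\int_Zc\,c'$, which equals the right side. This proves (I).

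### 3.3. The self-dual field

Call $\check c$ *critical* if its curvature is $\nu/2$. Critical classes exist, because $v_6$ vanishes on an eleven-manifold and so, by (3.6), the class $\nu$ is divisible by two. The components of the critical set are labelled by $[c]$, and form a torsor over $\Gamma=\mathrm{Tors}\,H^6(Y;\tilde{\mathbb Z})$. Applying (3.8) to a cylinder shows that $Q$ is constant on each component. We set

$$e^{2\pi i\,\mathrm{Arf}(Y)}=|\Gamma|^{-1/2}\sum_{\text{components}}e^{2\pi iQ(\check c)} .\tag{3.12}$$

The right side has modulus one, by (3.11) and the nondegeneracy of the linking pairing. The total anomaly of the fermions $\mathcal W$ and the self-dual field is

$$\mathcal A(\mathcal W;Y)=\xi(\mathcal W)-\tfrac18\eta_{\rm sig}-\mathrm{Arf}(Y)\quad\mathrm{mod}\ 1 .\tag{3.13}$$

For flat $L$ the critical classes are the flat classes, and (3.13) is the expression used in [3], up to sign conventions. There the source $\check c_0$ is displayed separately, through the combination $\mathrm{Arf}(\tilde Q)-\tilde Q(\check c_0)$. That combination is the Arf invariant of the shifted refinement $\tilde Q+\int\check c_0\cup(\cdot)$. Here the source is already part of $Q$.

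We need a formula of Brumfiel–Morgan type (compare [11]). For $Y=\partial Z$,

$$\mathrm{Arf}(Y)=\frac18\Big(\mathrm{sign}(Z;\tilde{\mathbb R})-\int_Z\nu^2\Big)\quad\mathrm{mod}\ 1 .\tag{3.14}$$

We include the argument, since the coefficients are twisted and $\nu$ need not be torsion on $Y$.

Let $y\in H^5(Z;\tilde{\mathbb R}/\tilde{\mathbb Z})$ be a flat class. By (3.8), $Q(y|_Y)=0$. Translation by $y|_Y$ therefore changes $Q(\check c)$ by the pairing of $y$ with $\delta[c]\in H^7(Z,Y;\tilde{\mathbb Z})$, and it preserves $\delta[c]$. This pairing is perfect. The terms of (3.12) with any fixed nonzero $\delta[c]$ thus sum to zero, and only classes that extend over $Z$ contribute.

Let $U$ be the image of $H^6(Z,Y;\tilde{\mathbb R})$ in $H^6(Z;\tilde{\mathbb R})$, with its nondegenerate intersection form. Let $\Lambda\subset U$ be the image of $H^6(Z,Y;\tilde{\mathbb Z})$. An extension of a critical class defines a vector $v=[c-\nu/2]\in U$, and (3.8) reads

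$$Q=\tfrac12\,v\cdot v-\tfrac18\int_Z\nu^2 .\tag{3.15}$$

By Lefschetz duality these vectors fill a coset $u+\Lambda^*$. The contributing components map onto $(u+\Lambda^*)/\Lambda$ with fibres of equal size. Since $Q$ depends only on the boundary value, $l\cdot l+2u\cdot l$ is even for all $l\in\Lambda$. Under this condition van der Blij's formula [15] states that

$$\sum_{v\in(u+\Lambda^*)/\Lambda}e^{\pi i\,v\cdot v}=|\Lambda^*/\Lambda|^{1/2}\,e^{2\pi i\,\mathrm{sign}(U)/8}.\tag{3.16}$$

Together with (3.15), this proves (3.14).

### 3.4. $SL(2,\mathbb Z)$ anomaly cancellation

Combining (2.4), (3.14) and (3.4), we find

$$\mathcal A(\mathcal W_F;\partial Z)=\int_Z\Big(I(\mathcal W_F)-\frac{\mathcal L}8+\frac{\nu^2}8\Big)=0\tag{3.17}$$

for every compact twelve-dimensional $G$-manifold $Z$. Thus $\mathcal A(\mathcal W_F)$ is independent of the metric and connection, and is a character of $\Omega^G_{11}$.

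If there are no reflections, $Y$ is a spin$^c$ manifold. Since $\Omega_{11}^{\mathrm{Spin}^c}=0$ [16], it bounds, and $\mathcal A(\mathcal W_F;Y)=0$. By (2.6), the supergravity anomaly vanishes on every duality background with monodromy in the metaplectic cover of $SL(2,\mathbb Z)$. The duality bundle need not extend over $Z$. Only $L$ must extend, which amounts to allowing seven-branes inside $Z$.

### 3.5. Backgrounds with reflections

We next show that $\Omega_{11}^G$ is generated by

$$\mathbb{RP}^{11},\qquad\mathbb{RP}^3\times\mathbb{HP}^2,\qquad\mathbb{RP}^1\times H,\qquad P(3,4).\tag{3.18}$$

Here $H\subset\mathbb{CP}^2\times\mathbb{CP}^4$ is the smooth hypersurface of bidegree $(1,1)$, which is spin. The first three manifolds are spin and carry $L=1+\epsilon$, with $\epsilon$ the tautological line bundle. On $P(3,4)$ we have $T+\epsilon=4\epsilon+5L$ stably, so $V=4\epsilon+4L$ is spin.

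Let $\mathcal M^j_n$ be the bordism group of $n$-manifolds with an $O(2)$ bundle $L$ and a spin structure on $T+(j-1)L+\epsilon$. Thus $\mathcal M^0_n=\Omega_n^G$. Let $\mathcal S_n^j$ be the corresponding group with $L=1+\epsilon$, for which $T+j\epsilon$ is spin. The Smith exact sequence [17] is

$$\mathcal S^j_n\longrightarrow\mathcal M^j_n\longrightarrow\mathcal M^{j+1}_{n-2}\longrightarrow\mathcal S^j_{n-1}.\tag{3.19}$$

The second map takes the zero locus of a generic section of $L$, and the third takes the circle bundle of $L$. We use the following known groups [18,19]:

| Group | Identification | Value |
|---|---|---|
| $\mathcal S^0_{11}$ | $\Omega_{11}^{\rm Spin}(B\mathbb Z_2)\cong\Omega_{10}^{{\rm Pin}^-}$ | $\mathbb Z_{128}\oplus\mathbb Z_8\oplus\mathbb Z_2$ |
| $\mathcal S^1_9$ | $\Omega_9^{{\rm Pin}^-}$ | $\mathbb Z_2^{\,2}$ |
| $\mathcal S^2_7$ | $\Omega_7^{{\rm Spin}\text{-}\mathbb Z_4}$ | $0$ |
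| $\mathcal S^3_5$ | $\Omega_5^{{\rm Pin}^+}$ | $0$ |
| $\mathcal S^4_3$ | $\Omega_3^{\rm Spin}(B\mathbb Z_2)\cong\Omega_2^{{\rm Pin}^-}$ | $\mathbb Z_8$ |
| $\mathcal S^5_1$ | $\Omega_1^{{\rm Pin}^-}$ | $\mathbb Z_2$ |

The third entry vanishes because the Smith sequence for $\epsilon$ places it between $\Omega_7^{\rm Spin}=0$ and $\Omega_6^{{\rm Pin}^+}=0$.

We first claim that, for $(n,j)=(9,1)$ or $(1,5)$, a class in $\mathcal M_n^j$ vanishes if it is a zero locus and also comes from $\mathcal S_n^j$. Take a spin manifold $N$ with trivial $L$. Its circle bundle is $N\times S^1$. The tautological section winds once around the circle, and $L$ enters the spin structure on the disc bundle an odd number of times. The circle therefore has the periodic spin structure.

Multiplication by the periodic circle is injective on $\Omega_9^{\rm Spin}=\mathbb Z_2^{\,2}$ and on $\Omega_1^{\rm Spin}=\mathbb Z_2$ [18]. Comparing orders, spin manifolds exhaust $\mathcal S_n^j$, and the circle-bundle map is injective on $\mathcal S_n^j$. By exactness this map annihilates zero loci, which proves the claim.

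Now let $Y\in\Omega^G_{11}$, and let $Y_9,Y_7,\dots,Y_1$ be the classes of its successive zero loci. The class $Y_1$ comes from $\mathcal S_1^5$ for dimensional reasons, and so vanishes by the claim. Hence $Y_3$ lies in the image of $\mathbb Z_8$. For $P(3,4)$ this zero locus is $\mathbb{RP}^3$, which has $w^3\ne0$ and so generates that image. After subtracting a multiple of $P(3,4)$ from $Y$, we may assume $Y_3=0$. The table then gives $Y_5=0$ and $Y_7=0$, and the claim gives $Y_9=0$. Thus $Y$ comes from $\mathcal S^0_{11}$.

This last group is a 2-group with three generators. It suffices to show that the first three manifolds in (3.18) are independent mod 2. The numbers $w^{11}$, $w^3w_4^2$ and $w\,w_4w_6$ form a triangular matrix on them, whose first two diagonal entries are 1. For the third, let $a,b$ be the hyperplane classes and $s=a+b$. From $c(H)=(1+a)^3(1+b)^5/(1+s)$ one finds $c_2=as$ and $c_3=abs$ mod 2. Therefore

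$$w_4w_6[H]=\int_{\mathbb{CP}^2\times\mathbb{CP}^4}a^2b\,s^3=1 ,\tag{3.20}$$

and the manifolds (3.18) generate $\Omega^G_{11}$.

### 3.6. $GL^+(2,\mathbb Z)$ anomaly cancellation

Each generator has the form $(S^m\times M)/\mathbb Z_2$. We use a product metric with $S^m$ round, and the Fubini–Study metric and connection on $\mathbb{CP}^4$. A reflection $\rho$ of $S^m$ is an orientation-reversing isometry preserving $L$. Hence $\eta_{\rm sig}=0$ in all four cases.

**The fermions.** Spinors on $Y$ with values in $\mathcal E_k\otimes\mathbb C$ are spinors on $S^m\times M$ with values in $L^{k/2}$. In the coefficient bundle $T$ we may replace the connection on $TS^m\oplus\mathbb R$ by the flat one. The transgression form is invariant under $\rho$, so its integral vanishes and $\xi$ is unchanged.

All coefficient bundles on the double cover are now pulled back from $M$. The Dirac spectrum of $S^m$ is symmetric, so $\eta=0$. For $m=3$ and $m=11$ there are no zero modes, and $\xi(\mathcal W_F)=0$.

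For $m=1$ the covering circle is periodic, and $\mathcal W_F$ becomes the complexification of $TH-2$. Let $T'$ be the holomorphic tangent bundle of $H$. The bundles $T'$ and $\bar T'$ have equally many zero modes, and the number of zero modes is congruent to the index mod 2. The untwisted index vanishes in ten dimensions, so

$$\xi(\mathcal W_F)=\tfrac12\,\chi\big(H;T'\otimes K_H^{1/2}\big)\quad\mathrm{mod}\ 1 .\tag{3.21}$$

Here $K_H^{1/2}=\mathcal O(-1,-2)$ and $T'=3\mathcal O(1,0)+5\mathcal O(0,1)-2-\mathcal O(1,1)$. Using $\mathcal O_H=\mathcal O-\mathcal O(-1,-1)$, we obtain line bundles on $\mathbb{CP}^2\times\mathbb{CP}^4$ of degree $-1$, $-2$ or $-3$ on the second factor. These have no cohomology, so again $\xi(\mathcal W_F)=0$.

**The Gauss sums.** On the first three generators $L$ is flat, so the form $\nu$ vanishes. Moreover $H^6(Y;\tilde{\mathbb Z})=0$, because $H^*(\mathbb{RP}^m;\tilde{\mathbb Z})$ lies in odd degrees and $H^*(M)$ is free and even. The critical set is connected and contains 0, so $\mathrm{Arf}=0$.

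On $P(3,4)$, formula (3.10) gives $H^6(\tilde{\mathbb Z})=\mathbb Z$, so the critical set is again connected. As forms, $p_1=5x^2$ and $\nu=-28x^3$. Let $\check x$ be the differential Euler class of $L$. Then $-14\check x^3$ is critical, and (3.11) gives

$$\mathrm{Arf}=Q(-14\check x^3)=-14\,Q(\check x^3)+105\int_Y\check x^6 .\tag{3.22}$$

The class $\check x^6$ extends to $P(4,4)$, where its curvature vanishes. Its topological class also vanishes, since the homogeneous coordinates give a nowhere zero section of $5L$, so that $x^5=0$. As $H^{11}(P(4,4);\mathbb R)=0$, we conclude that $\check x^6=0$.

For the first term, note that there are two $G$-structures on $P(3,4)$ with given orientation and $L$, and they differ by $w$. The automorphism $-1$ of $L$ exchanges them, because its lift to $\mathrm{Pin}^+(2)$ commutes with rotations and anticommutes with reflections. This automorphism preserves $\check x$. Composing $\rho$ with it if necessary, we obtain an isomorphism of $(Y,\check x^3)$ with $(-Y,\check x^3)$. Thus $2Q(\check x^3)=0$, and (3.22) vanishes for either refinement.

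All three terms of (3.13) vanish on all four generators. This proves (II), and (III) follows from (2.6).

## 4. Tadpole analysis

The linear term in (3.8) couples the four-form potential to a source. With a choice of sign for the potential, the D3-brane tadpole is

$$-\frac\nu2=\frac{61x^3-xp_1}{4}=12\,\big[\hat A\,e^{x/2}\big]_6+15x^3 .\tag{4.1}$$

This expression was obtained from the anomaly alone, so comparison with known charges is an independent test.

Let $B$ be the base of a smooth Calabi–Yau Weierstrass four-fold $X$. Then $x=c_1$ and $p_1=c_1^2-2c_2$, and

$$-\int_B\frac\nu2=\int_B\Big(\tfrac12c_1c_2+15c_1^3\Big)=\frac{\chi(X)}{24}.\tag{4.2}$$

The last equality is the formula of Sethi, Vafa and Witten [20]. The coefficient 61 required by (3.4) is precisely the one required by the M-theory tadpole.

Now suppose that $B$ has S-fold points $\mathbb C^3/\mathbb Z_k$ with weights $(1,1,-1)$, at which $L$ has weight 1. By the orbifold index theorem [21], $\int_B\hat A\,e^{x/2}$ becomes an integer after adding, for each such point,

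$$\frac1k\sum_{\zeta^k=1,\ \zeta\neq1}\frac1{(1-\zeta)^2(1-\zeta^{-1})}=\frac{k^2-1}{24k}.\tag{4.3}$$

The equivariant section $(z_1,z_2,\bar z_3)$ of $3L$ has degree $-1$, so each point contributes $-1/k$ to $\int_Bx^3$ mod 1. The number of mobile D3-branes is an integer. The S-fold must therefore carry the charge

$$q_k=-\frac{k^2+29}{2k}=-\frac14,\ -\frac13,\ +\frac38,\ -\frac5{12}\quad\mathrm{mod}\ 1\qquad(k=2,3,4,6).\tag{4.4}$$

All four values occur in the classification of Aharony and Tachikawa [22]. For $k=2,3,6$ they belong to the variants without discrete torsion. For $k=4$ the value belongs to the variant described there as having discrete torsion. We have not explained this difference, which would require a treatment of the three-form fluxes.

## 5. Relation to the earlier counterterms

Consider F-theory on $K3\times M^8$, for which $\int_{S^2}x=2$. A rotation of $L$ through $2\pi\theta$ is described by $Y=S^2\times M^8\times S^1$. We fill the circle by a disc carrying flux $\theta$, so that $\int x^2=4\theta$ over $S^2\times D^2$. The supergravity polynomial (3.2), the term $-I(\mathcal W_7)$ and the source term $\nu^2/8$ contribute, respectively,

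$$\frac{\theta}{48}\int_{M^8}(p_1^2-4p_2),\qquad-\frac\theta{48}\int_{M^8}(7p_1^2-4p_2),\qquad\frac\theta8\int_{M^8}p_1^2 .\tag{5.1}$$

If $M^8$ has a nowhere vanishing chiral spinor, then $8\chi=\int(4p_2-p_1^2)$ and the first term is $-\theta\chi/6$. At $\theta=1/4$ it is the phase that led to the condition $\chi\in24\mathbb Z$ in [1]. The three terms sum to zero for every spin manifold $M^8$. With the seven-branes described as in section 2.2, anomaly cancellation thus places no condition on $\chi$. Tadpoles must still be cancelled by branes, which is the separate requirement also studied in [1].

Next, suppose that the monodromy lies in $\mathbb Z_3$, so that $x=\beta(a)$ is the Bockstein of a $\mathbb Z_3$ gauge field $a$. Since 2 is invertible mod 3, the source (4.1) becomes

$$-\frac\nu2=\beta(a)\Big(\beta(a)^2+\frac{p_1}2\Big)\quad\mathrm{mod}\ 3 .\tag{5.2}$$

This has the form of the three-torsion coupling fitted in [3]. At the prime 2 the source cannot in general be separated from the refinement, since $\nu$ lifts the Wu class and is not universally divisible by two. The function $Q$ contains both, and no coefficient remains to be chosen.

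In conclusion, the anomaly polynomial of the IIB theory is a perfect square when written in Weierstrass variables. Its square root is a lift of the Wu class, and defines a quadratic refinement for which the duality anomaly vanishes on every background without three-form flux. The associated source is the F-theory D3-brane tadpole, which survives as a torsion effect when there are no seven-branes. The inclusion of three-form fluxes and of gauge fields on the seven-branes remains open.
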